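\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fb}{\overline{\mathbb{F}}_q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}

\title[Double counting and maximal tori]{Double counting and polynomial statistics on maximal tori in classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{maximal tori, finite classical groups, character polynomials, double counting}
\subjclass[2020]{20G40, 05A19}

\begin{document}

\begin{abstract}
Fulman, Jim\'enez Rolland, and Wilson determined the limiting mean of every polynomial statistic on the $F$-stable maximal tori of $\GL_n(\Fb)$, $\Sp_{2n}(\Fb)$, and $\SO_{2n+1}(\Fb)$. We give a short proof of their theorem in which all sums and products are finite. One double count, applied twice, expresses the mean in rank $n$ as the claimed limit times a fixed number of factors tending to $1$. Steinberg's count of the tori is proved along the way. The same calculation gives the stable twisted Betti numbers of the spaces of complex maximal tori in type B/C.
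\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Church, Ellenberg, and Farb \cite{CEF} showed that the mean of a polynomial statistic on the Frobenius-stable maximal tori of $\GL_n(\Fb)$ converges as $n\to\infty$. Jim\'enez Rolland and Wilson \cite{JW} did the same for $\Sp_{2n}(\Fb)$ and $\SO_{2n+1}(\Fb)$. Both papers rely on representation stability. Building on work of Fulman \cite{F} and Chen \cite{Che}, Fulman, Jim\'enez Rolland, and Wilson \cite{FJW} then found all of the limits with generating functions. Here we prove their theorem by counting pairs consisting of a (signed) permutation and a subset that it preserves.

\subsection{Maximal tori and their types}\label{setup}

Let $q$ be any prime power. Let $G$ be $\GL_n(\Fb)$ (type A), or one of $\SO_{2n+1}(\Fb)$ and $\Sp_{2n}(\Fb)$ (type B/C). Write $F$ for the standard Frobenius map, $G^F$ for its group of fixed points, and $T(n,q)$ for the set of $F$-stable maximal tori of $G$.

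The Weyl group $W_n$ is the symmetric group $S_n$ in type A and the group $B_n$ of signed permutations in type B/C. An element of $B_n$ is a permutation of $\{1,\dots,n\}$ with a sign attached to each point. A cycle $c$ has a length $|c|$ and a sign $\epsilon(c)$, the product of the signs of its points. In $S_n$ all signs are $+1$. The group $W_0$ is trivial.

The proof of the main theorem assumes only the following textbook facts; see Carter \cite[Chapters 1--3]{Ca}.
\begin{itemize}
\item[(a)] Every maximal torus is conjugate to the diagonal torus $D\cong(\Fb^{\times})^n$, on which $F$ raises each coordinate to the $q$th power. The group $N_G(D)/D=W_n$ acts on $D$ by permuting the coordinates and inverting them according to the signs, and $F$ acts trivially on $W_n$.
\item[(b)] (Lang's theorem \cite{La}.) If $H\subseteq G$ is a closed connected $F$-stable subgroup, then every element of $H$ equals $h^{-1}F(h)$ for some $h\in H$.
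\item[(c)] Put $\varphi_n(q)=\prod_{i=1}^n(1-q^{-i})$. Then $|G^F|$ equals $q^{n^2}\varphi_n(q)$ in type A and $q^{2n^2+n}\varphi_n(q^2)$ in type B/C.
\end{itemize}
A torus $T=gDg^{-1}$ is $F$-stable exactly when $g^{-1}F(g)\in N_G(D)$. By (a), the conjugacy class of the image of $g^{-1}F(g)$ in $W_n$ depends only on $T$. It is called the \emph{type} of $T$. For a class function $\chi$ on $W_n$, we write $\chi(T)$ for the value of $\chi$ on this class.

\subsection{Limits of polynomial statistics}

For a partition $\lambda$ with $n_r(\lambda)$ parts equal to $r$, set
\[
z_\lambda=\prod_r n_r(\lambda)!\,r^{n_r(\lambda)},\qquad
v_\lambda=\prod_r n_r(\lambda)!\,(2r)^{n_r(\lambda)}.
\]
The proportion of $S_{|\lambda|}$ having cycle type $\lambda$ is $1/z_\lambda$. The proportion of $B_{|\mu|+|\lambda|}$ having type $(\mu,\lambda)$, meaning positive cycles of lengths $\mu$ and negative cycles of lengths $\lambda$, is $1/(v_\mu v_\lambda)$.

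\begin{definition}[\textbf{Polynomial statistics}]
Let $X_r$ count positive $r$-cycles and let $Y_r$ count negative $r$-cycles. A \emph{polynomial statistic}, or \emph{character polynomial}, is a polynomial in the $X_r$ in type A, and in the $X_r$ and $Y_r$ in type B/C. With the notation
\[
\binom{X}{\lambda}=\prod_r\binom{X_r}{n_r(\lambda)},\qquad
\binom{Y}{\lambda}=\prod_r\binom{Y_r}{n_r(\lambda)},
\]
these are spanned by the $\binom{X}{\lambda}$ and by the $\binom{X}{\mu}\binom{Y}{\lambda}$, respectively.
\end{definition}

The theorem to be proved is the following.

\begin{theorem}[\textbf{Limiting means} {\cite[Theorem 1.6]{FJW}}]\label{limit}
Let $\lambda$ and $\mu$ be partitions.
\begin{itemize}
\item[(i)] \textbf{(Type A).} As $n\to\infty$, the quantity $q^{-(n^2-n)}\sum_{T\in T(n,q)}\binom{X}{\lambda}(T)$ tends to
\[
L_\lambda=\frac1{z_\lambda}\prod_r\left(\frac{q^r}{q^r-1}\right)^{n_r(\lambda)}.
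\]
\item[(ii)] \textbf{(Type B/C).} As $n\to\infty$, the quantity $q^{-2n^2}\sum_{T\in T(n,q)}\binom{X}{\mu}\binom{Y}{\lambda}(T)$ tends to
\[
L_{\mu,\lambda}=\frac1{v_\mu v_\lambda}\prod_r\left(\frac{q^r}{q^r-1}\right)^{n_r(\mu)}\left(\frac{q^r}{q^r+1}\right)^{n_r(\lambda)}.
\]
\end{itemize}
\end{theorem}

We prove it in an exact form.

\begin{theorem}[\textbf{Means in finite rank}]\label{exact}\leavevmode
\begin{itemize}
\item[(i)] \textbf{(Type A).} If $k=|\lambda|$ and $n\ge k$, then
\[
\frac1{q^{n^2-n}}\sum_{T\in T(n,q)}\binom{X}{\lambda}(T)=L_\lambda\prod_{i=n-k+1}^{n}(1-q^{-i}).
\]
\item[(ii)] \textbf{(Type B/C).} If $k=|\mu|+|\lambda|$ and $n\ge k$, then
\[
\frac1{q^{2n^2}}\sum_{T\in T(n,q)}\binom{X}{\mu}\binom{Y}{\lambda}(T)=L_{\mu,\lambda}\prod_{i=n-k+1}^{n}(1-q^{-2i}).
\]
\end{itemize}
\end{theorem}

Each product has $k$ factors, and each factor tends to $1$, so Theorem \ref{limit} follows. The case $k=0$ is Steinberg's theorem \cite{St} that $|T(n,q)|$ is $q^{n^2-n}$ or $q^{2n^2}$, so the left-hand sides are indeed means. We treat type A in Section \ref{A} and type B/C in Section \ref{BC}.

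\subsection{Relation to earlier work}

The proof in \cite{FJW} begins with the Springer--Steinberg count \cite{SS} of the tori of each type. It assembles these counts into a generating function in infinitely many variables, differentiates, and turns an infinite product of exponentials into an infinite product of geometric series. It then takes a limit of coefficients, checking convergence with a $q$-series identity of Euler and a bound from the pentagonal number theorem. A second route in type A \cite[Remark 2.2]{FJW} combines Chen's generating functions with the convergence theorem of \cite{CEF}. We know of no other published proof.

We keep only the first step, the count of Springer and Steinberg, and include its standard proof (Lemma \ref{tori}). All the later steps are replaced by one interchange of finite sums (Lemma \ref{split}). Applied once, it removes the statistic and leaves a normalizing constant in rank $n-k$. Applied again, it evaluates that constant.

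The ingredients have precedents. Marking cycles is a classical way to find moments of cycle counts, and for class functions Lemma \ref{split} is an instance of Frobenius reciprocity. For permutations with arbitrary cycle weights, Ercolani and Ueltschi \cite[Proposition 2.1(c)]{EU} write factorial moments as ratios of normalizing constants, by differentiating a generating function; Equation \eqref{momA} below is a case of their formula. Lemma \ref{normA} is an identity attributed to Cayley, whose connection with tori is noted in \cite{F}. Our recursion for it is modeled on the count of nilpotent matrices by the Fitting decomposition; see, for example, \cite{BGS}. The averaging over signs in Lemma \ref{normB} occurs inside an exponential in the proof of \cite[Corollary 3.4]{FJW}.

Small cases of Theorem \ref{exact} appear in \cite{CEF,F,JW}, and the general case can be extracted with Euler's identity from \cite[Proposition 8]{Che} and \cite[Theorem 3.5]{FJW}. Our contribution is therefore the proof, and we do not claim the formulas as new.

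\subsection{Twisted Betti numbers}

Let $R_n^*$ be the coinvariant algebra of $B_n$, the quotient of $\Co[x_1,\dots,x_n]$ by the ideal generated by the homogeneous invariants of positive degree. For a character polynomial $P$, the inner products $\langle P,R_n^i\rangle_{B_n}$ are the twisted Betti numbers, in degree $2i$, of the space of maximal tori in $\Sp_{2n}(\Co)$ or $\SO_{2n+1}(\Co)$. Section \ref{complex} deduces the following from the same calculation.

\begin{cor}[\textbf{Twisted Betti numbers in type B/C}]\label{betti}
Let $P=\binom{X}{\mu}\binom{Y}{\lambda}$ and $n\ge k=|\mu|+|\lambda|$. Then
\[
\sum_i\langle P,R_n^i\rangle_{B_n}z^i=
\frac{\prod_{j=n-k+1}^n(1-z^{2j})}{v_\mu v_\lambda\prod_r(1-z^r)^{n_r(\mu)}(1+z^r)^{n_r(\lambda)}}.
\]
In particular, $\langle P,R_n^i\rangle_{B_n}$ is constant for $n\ge k+\lfloor i/2\rfloor$, and replacing the numerator by $1$ gives the generating function of the stable values.
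\end{cor}

This recovers \cite[Corollary 1.14]{FJW} with no interchange of limits. It also recovers \cite[Corollary 1.12]{FJW}, where the stated range is $n\ge k+i$.

\section{Statistics for the general linear groups}\label{A}

The first two lemmas hold in all types and will be used again in Section \ref{BC}. Write $\E_n$ for the average over $w\in W_n$, and define the weight
\[
\omega(w)=\prod_{c\text{ a cycle of }w}\frac{q^{|c|}}{q^{|c|}-\epsilon(c)}.
\]

\begin{lemma}[\textbf{From tori to the Weyl group} \cite{SS}]\label{tori}
For every class function $\chi$ on $W_n$,
\[
\sum_{T\in T(n,q)}\chi(T)=q^{-n}\,|G^F|\;\E_n[\chi\omega].
\]
\end{lemma}

\begin{proof}
View $w\in W_n$ as a coset of $D$, and let
\[
\Omega_w=\{gD\in G/D: g^{-1}F(g)\in w\}.
\]
Each $T\in T(n,q)$ equals $gDg^{-1}$ for exactly $|W_n|$ cosets $gD$. Each of these lies in exactly one $\Omega_w$, and then $\chi(w)=\chi(T)$. So the left-hand side is $\E_n[\chi(w)|\Omega_w|]$, and it suffices to show that $|\Omega_w|=q^{-n}|G^F|\,\omega(w)$.

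By Lang's theorem for $G$, there is some $gD\in\Omega_w$. Put $T=gDg^{-1}$. If also $hD\in\Omega_w$, the elements of $G$ carrying $gD$ to $hD$ form a coset $xT=hDg^{-1}$. This coset is $F$-stable, since $F(h)DF(g)^{-1}=hwDw^{-1}g^{-1}=hDg^{-1}$. By Lang's theorem for $T$, we have $x^{-1}F(x)=s^{-1}F(s)$ for some $s\in T$, and so $xs^{-1}\in xT$ is fixed by $F$. Thus $G^F$ acts transitively on $\Omega_w$, with stabilizer $T^F$.

Conjugation by $g$ identifies $T^F$ with $\{d\in D: wF(d)w^{-1}=d\}$. On each cycle $c$ of $w$, one coordinate $y$ of such a $d$ determines the others, and the only constraint on it is $y^{q^{|c|}}=y^{\epsilon(c)}$. Hence $|T^F|=\prod_c(q^{|c|}-\epsilon(c))=q^n/\omega(w)$, as required.
\end{proof}

Call $S\subseteq\{1,\dots,n\}$ \emph{$w$-stable} if it is a union of cycles of $w$. Numbering the points of $S$ in increasing order makes the restriction $w|_S$ an element of $W_{|S|}$, and likewise for the complement $S'$. Note that $\omega(w)=\omega(w|_S)\,\omega(w|_{S'})$.

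\begin{lemma}[\textbf{The double count}]\label{split}
For $0\le k\le n$ and any functions $f$ on $W_k$ and $g$ on $W_{n-k}$,
\[
\E_n\Bigg[\sum_{\substack{S\ w\text{-stable}\\ |S|=k}}f(w|_S)\,g(w|_{S'})\Bigg]=\E_k[f]\;\E_{n-k}[g].
\]
\end{lemma}

\begin{proof}
Fix $S$ and sum over $w$ first. The elements for which $S$ is stable form a copy of $W_k\times W_{n-k}$, so they contribute $|W_k|\,|W_{n-k}|\,\E_k[f]\,\E_{n-k}[g]$. There are $\binom nk$ choices of $S$, and $\binom nk|W_k|\,|W_{n-k}|=|W_n|$.
\end{proof}

For the rest of this section, $W_n=S_n$.

\begin{lemma}[\textbf{The mean weight in type A}]\label{normA}
On $S_n$ we have $\E_n[\omega]=1/\varphi_n(q)$.
\end{lemma}

\begin{proof}
Expanding the product over cycles gives
\[
\omega(w)=\prod_c\left(1+\frac1{q^{|c|}-1}\right)=\sum_{S\ w\text{-stable}}q^{-|S|}\,\omega(w|_S).
\]
Put $a_n=\E_n[\omega]$. Lemma \ref{split} with $f=\omega$ and $g=1$ yields $a_n=\sum_{k=0}^nq^{-k}a_k$. So for $n\ge1$ we have $a_n-a_{n-1}=q^{-n}a_n$, that is, $a_n=a_{n-1}/(1-q^{-n})$. Since $a_0=1$, the lemma follows.
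\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}(i)]
The number $\binom{X}{\lambda}(w)$ counts the ways to choose $n_r(\lambda)$ of the $r$-cycles of $w$ for every $r$. In other words, it counts the $w$-stable sets $S$ for which $w|_S$ has type $\lambda$. Let $f$ equal $\omega$ on the elements of $S_k$ of type $\lambda$, and $0$ elsewhere. These elements make up a proportion $1/z_\lambda$ of $S_k$, so $\E_k[f]=L_\lambda$. Lemma \ref{split} with $g=\omega$ gives
\begin{equation}\label{momA}
\E_n\left[\binom{X}{\lambda}\omega\right]=L_\lambda\,\E_{n-k}[\omega].
\end{equation}
By Lemma \ref{tori}, fact (c), and Lemma \ref{normA},
\[
\frac1{q^{n^2-n}}\sum_{T\in T(n,q)}\binom{X}{\lambda}(T)
=\varphi_n(q)\,\E_n\left[\binom{X}{\lambda}\omega\right]
=L_\lambda\,\frac{\varphi_n(q)}{\varphi_{n-k}(q)}.\qedhere
\]
\end{proof}

\begin{example}[{\cite[Theorems 3.5 and 3.6]{F}}]
The mean of $X_1$ is $(1-q^{-n})/(1-q^{-1})$. For $n\ge2$, the mean of $\binom{X_1}{2}-X_2$ is
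\[
(L_{(1,1)}-L_{(2)})(1-q^{1-n})(1-q^{-n})=\frac{q^2(1-q^{1-n})(1-q^{-n})}{(q-1)(q^2-1)}.
\]
\end{example}

\section{Statistics for the symplectic and orthogonal groups}\label{BC}

Now let $W_n=B_n$. Averaging over the signs reduces the mean weight to type A.

\begin{lemma}[\textbf{The mean weight in type B/C}]\label{normB}
On $B_n$ we have $\E_n[\omega]=1/\varphi_n(q^2)$.
\end{lemma}

\begin{proof}
Fix the underlying permutation. Its cycles are disjoint, so their signs are independent and uniform. Since
\[
\frac12\left(\frac{q^r}{q^r-1}+\frac{q^r}{q^r+1}\right)=\frac{q^{2r}}{q^{2r}-1},
\]
the average of $\omega$ over the signs is the type A weight of that permutation, with $q^2$ in place of $q$. Now apply Lemma \ref{normA}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}(ii)]
The statistic $P=\binom{X}{\mu}\binom{Y}{\lambda}$ counts the $w$-stable sets $S$ for which $w|_S$ has type $(\mu,\lambda)$. Let $f$ equal $\omega$ on the elements of $B_k$ of this type, and $0$ elsewhere, so that $\E_k[f]=L_{\mu,\lambda}$. Lemma \ref{split} with $g=\omega$, followed by Lemma \ref{normB}, gives
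\begin{equation}\label{momB}
\varphi_n(q^2)\,\E_n[P\omega]=\varphi_n(q^2)\,L_{\mu,\lambda}\,\E_{n-k}[\omega]=L_{\mu,\lambda}\,\frac{\varphi_n(q^2)}{\varphi_{n-k}(q^2)}.
\end{equation}
By Lemma \ref{tori} and fact (c), the left-hand side is $q^{-2n^2}\sum_{T\in T(n,q)}P(T)$.
\end{proof}

This completes the proof of Theorem \ref{exact}, and hence of Theorem \ref{limit}.

\begin{example}
The means of $X_1$ and $Y_1$ are
\[
\frac{q(1-q^{-2n})}{2(q-1)}\qquad\text{and}\qquad\frac{q(1-q^{-2n})}{2(q+1)}.
\]
For $n=1$, multiplying by $q^2$ gives the familiar numbers $q(q+1)/2$ and $q(q-1)/2$ of split and nonsplit tori in $\Sp_2=\mathrm{SL}_2$.
\end{example}

\subsection{Tori in the complex groups}\label{complex}

For Corollary \ref{betti} we need one further input, Chevalley's theorem \cite{Chv}. For $B_n$ it says that
\[
\Co[x_1,\dots,x_n]\cong\Co[x_1,\dots,x_n]^{B_n}\otimes R_n^*
\]
as graded representations, and that the invariants form a polynomial ring. Its generators, the elementary symmetric polynomials in the $x_i^2$, have degrees $2,4,\dots,2n$.

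\begin{proof}[Proof of Corollary \ref{betti}]
The derivation of \eqref{momB} is valid when $q$ is an indeterminate, so we may set $q=1/z$. The graded trace of $w$ on $\Co[x_1,\dots,x_n]$ is then
\[
\det(1-zw)^{-1}=\prod_c\big(1-\epsilon(c)z^{|c|}\big)^{-1}=\omega(w).
\]
By Chevalley's theorem, its graded trace on $R_n^*$ is $\varphi_n(q^2)\,\omega(w)$. Thus $\sum_i\langle P,R_n^i\rangle_{B_n}z^i$ is the left-hand side of \eqref{momB}, which proves the formula. The numerator in the formula is congruent to $1$ modulo $z^{2(n-k+1)}$, so it does not affect the coefficient of $z^i$ once $n\ge k+\lfloor i/2\rfloor$.
\end{proof}

\end{document}
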